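# The sharp Great Picard theorem for quasiregular values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kangasniemi and Zhu proved that a map of an exterior domain which omits sufficiently many $(K,\Sigma)$-quasiregular values, with $\Sigma\in L^{1+\varepsilon}\cap L^{1-\varepsilon}$, has a limit at infinity. We show that the optimal number of omitted points is exactly the optimal constant in Rickman's Picard theorem for entire $K$-quasiregular maps. We weaken the integrability assumption to $\Sigma^{1/n}\in L^{n,1}$, which is optimal among rearrangement-invariant size conditions. We also show that the omitted points need not be quasiregular values. The proof rests on an energy inequality, valid for arbitrary continuous Sobolev maps, which also gives a second main theorem with preimages counted without multiplicity.

## 1. Introduction

Throughout, $n\ge2$, $K\ge1$, and matrices carry the operator norm. A continuous $W^{1,n}_{\rm loc}$ map is *$K$-quasiregular* if $|DF|^n\le KJ_F$ a.e. A map into $\mathbb R^n$ has a *$(K,\Sigma)$-quasiregular value* at $y$ if
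$$|DF|^n\le KJ_F+|F-y|^n\Sigma\quad\text{a.e.}\tag{1.1}$$
Write $\Omega_\infty=\{|x|>1\}$ and $\Omega_0=\{0<|x|<1\}$.

### Previous results

By Rickman's theorem [R1], there is a least integer $q_R=q_R(n,K)$ such that every $K$-quasiregular map $\mathbb R^n\to\mathbb R^n$ omitting $q_R$ points is constant. One has $q_R(2,K)=2$, while $q_R(n,K)\to\infty$ as $K\to\infty$ for $n\geq3$ [R2, DP]. Rickman also proved a Great Picard theorem and a defect relation for quasiregular maps [R3, Chapters IV–V].

Kangasniemi and Onninen [KO1] proved a Little Picard theorem for quasiregular values with $\Sigma\in L^{1+\varepsilon}\cap L^{1-\varepsilon}$, building on Bonk and Poggi-Corradini [BP]. They found the optimal number of values for $n=2$. The best previous Great Picard theorem in this setting is the following.

**Theorem (Kangasniemi–Zhu [KZ, Theorems 1.3 and 1.4]).** *There is $q=q(n,K)$ with the following property. If $\Sigma\in (L^{1+\varepsilon}\cap L^{1-\varepsilon})(\Omega_\infty)$ and a continuous $F\in W^{1,n}_{\rm loc}(\Omega_\infty,\mathbb R^n)$ omits $q$ distinct $(K,\Sigma)$-quasiregular values, then $F$ has a limit in $\mathbb R^n\cup\{\infty\}$ at infinity. The same holds at the puncture of $\Omega_0$ if $\Sigma\in L^{1+\varepsilon}(\Omega_0)$.*

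Their $q$ comes from capacity estimates and is not identified with $q_R$.

### New results

For $f\in W^{1,n}_{\rm loc}(\Omega,\mathbb S^n)$, where $\mathbb S^n\subset\mathbb R^{n+1}$, put
$$J_f=\det(f,Df)=\det(f,\partial_1f,\dots,\partial_nf),\qquad \Sigma_f=\big(|Df|^n-KJ_f\big)_+ .$$
The Lorentz space $L^{n,1}$ has the norm
$$\|\sigma\|_{n,1}=\int_0^\infty|\{|\sigma|>t\}|^{1/n}\,dt .$$

**Theorem A.** *For a finite set $E\subset\mathbb S^n$, the following are equivalent.*

**(a)** *Every $K$-quasiregular map $\mathbb R^n\to\mathbb S^n\setminus E$ is constant.*

**(b)** *There is $C=C(n,K,E)$ such that for every ball $B$, every finite set $P\subset2B$, and every continuous $f\in W^{1,n}_{\rm loc}(2B\setminus P,\mathbb S^n)$ omitting $E$,*
$$\int_B|Df|^n\le C\Big(1+\#P+\int_{2B}\Sigma_f\Big).\tag{1.2}$$

**(c)** *Every continuous $f\in W^{1,n}_{\rm loc}(\Omega_\infty,\mathbb S^n)$ that omits $E$ and satisfies $\Sigma_f^{1/n}\in L^{n,1}(\Omega_\infty)$ has a limit at infinity.*

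*If these hold, then (c) also holds at the puncture of $\Omega_0$.*

**Corollary B.** *Let $\Omega$ be $\Omega_\infty$ or $\Omega_0$, and let $\Sigma^{1/n}\in L^{n,1}(\Omega)$. Suppose that a continuous $F\in W^{1,n}_{\rm loc}(\Omega,\mathbb R^n)$ satisfies*
$$|DF|^n\le KJ_F+(1+|F|^2)^n\,\Sigma\quad\text{a.e.}\tag{1.3}$$
*and omits $q_R(n,K)$ points. Then $F$ has a limit in $\mathbb R^n\cup\{\infty\}$ at $\infty$, respectively at $0$.*

This improves each hypothesis of the Kangasniemi–Zhu theorem.

1. *The number of points is optimal.* In every dimension, the best constant in their theorem is exactly $q_R(n,K)$ (Section 5).
2. *The omitted points are arbitrary.* A single quasiregular value, omitted or not, already gives (1.3) after multiplying $\Sigma$ by a constant.
3. *The integrability is weaker.* By Chebyshev's inequality, $\Sigma^{1/n}\in L^{n,1}$ follows from either assumption in [KZ]. By Hölder's inequality over dyadic levels, it also follows from $\int\Sigma\,(1+|\log\Sigma|)^\beta<\infty$ with $\beta>n-1$.

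The next theorem shows that no weaker bound on the distribution function of $\Sigma$ suffices.

**Theorem C.** *Let $\sigma:\mathbb R^n\to[0,\infty)$ be measurable, with $\sigma\notin L^{n,1}$. There are a locally Lipschitz $F:\Omega_\infty\to\mathbb R^n$ without a limit at infinity, and a function $\Sigma\ge0$ with*
$$|\{\Sigma^{1/n}>t\}|\le|\{\sigma>t\}|\qquad(t>0),$$
*such that every $y$ with $|y|\ge2$ is an omitted $(K,\Sigma)$-quasiregular value of $F$. If $|\{\sigma>0\}|<\infty$, the same holds on $\Omega_0$.*

Finally, (1.2) quantifies the Great Picard theorem.

**Theorem D.** *Let $E$ satisfy (a), and let $f\in W^{1,n}_{\rm loc}(\Omega_\infty,\mathbb S^n)$ be continuous. Let $\bar n(r)$ be the number of distinct points of $f^{-1}(E)$ in $\{2<|x|<r\}$. Then*
$$\int_{2<|x|<r}|Df|^n\le C(n,K,E)\Big(\bar n(r)+\int_{2<|x|<r}\Sigma_f\Big)+O(1)$$
*as $r\to\infty$ outside a set of finite logarithmic measure. If $\Sigma_f^{1/n}\in L^{n,1}$ and $f$ has no limit at infinity, the left side tends to infinity.*

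For meromorphic functions this is Ahlfors' second main theorem [Ah] without its sharp constant. We make no claim about the numerical value of $q_R$ or of $C$.

### Method and credit

Section 2 shows that finite energy and the Lorentz condition give a limit. It uses Lipschitz truncation, in the spirit of Lewis [Le] and Faraco–Zhong [FZ]. For maps into $\mathbb R^n$, local continuity under the sharp Zygmund condition was proved by Doležalová, Kangasniemi and Onninen [DKO].

Sections 3 and 4 prove (1.2). We use Zalcman-type rescaling, introduced for quasiregular maps by Miniowitz [Mi], but normalize the energy, as in the bubbling analysis that originates in [SU]. Weak limits are identified by an argument modelled on Lions' concentration-compactness [Li]. A related passage from rigidity of entire maps to coercivity, for two-dimensional domains, appears in [Br].

**Notation.** We write $I(f,U)=\int_U|Df|^n$ and $A(z;r,R)=\{r<|x-z|<R\}$, and omit $z$ when $z=0$. We use Reshetnyak's theorem [R3]: a nonconstant quasiregular map of a domain into $\mathbb S^n$ is open and discrete, and has positive local index everywhere.

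## 2. Maps of small energy

In this section constants depend only on $n$ and $K$.

Let $a,v\in W^{1,n}_{\rm loc}(\mathbb R^n,\mathbb R^{n+1})$, with $a$ bounded and $Da,Dv\in L^n$. By [CLMS], each $n\times n$ minor of $Dv$ lies in the Hardy space $\mathcal H^1$, with norm at most $C\|Dv\|_n^n$. Poincaré's inequality gives $\|a\|_{BMO}\le C\|Da\|_n$. Expanding along the first column and using $\mathcal H^1$–$BMO$ duality, we get
$$\Big|\int_{\mathbb R^n}\det(a,Dv)\Big|\le C_n\|Da\|_n\|Dv\|_n^n.\tag{2.1}$$

Put $\varepsilon_0=(2^{n+1}KC_n)^{-1}$. Let $X\in L^n(\mathbb R^n,\mathbb R^{(n+1)\times n})$ and $0\le\tau\in L^n(\mathbb R^n)$. Call $(X,\tau)$ *admissible* if
$$|X|^n\le K\det(a,X)+\tau^n\quad\text{a.e.}$$
for some $a$ as above with $|a|\le1$ and $\|Da\|_n\le\varepsilon_0$. In that case $(\chi_UX,\chi_U\tau)$ is admissible for every measurable $U$.

**Lemma 2.1.** *If $(X,\tau)$ is admissible and $v$ is as in (2.1), then*
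$$\int|X|^n\le C\int|X-Dv|^n+2\int\tau^n .$$

*Proof.* Multilinearity and Young's inequality give
$$K|\det(a,X)-\det(a,Dv)|\le\tfrac14|X|^n+C|X-Dv|^n.$$
By (2.1) and the choice of $\varepsilon_0$,
$$K\int\det(a,Dv)\le\tfrac14\int\big(|X|^n+|X-Dv|^n\big).$$
Integrate the admissibility inequality and absorb $\frac12\int|X|^n$. ∎

**Lemma 2.2.** *Let $(X,\tau)$ be admissible, and let $u\in W^{1,n}_{\rm loc}(\mathbb R^n,\mathbb R^{n+1})$ satisfy $|X-Du|\le\tau$. Then $\|Du\|_{n,1}\le C\|\tau\|_{n,1}$.*

*Proof.* Put $b=|Du|+\tau\in L^n$, and let $h=Mb$ be its Hardy–Littlewood maximal function. Then $b\le h$ a.e. and $h\in L^n$. We may assume $h>0$. Write $m(\lambda)=|\{h>\lambda\}|$.

*Step 1: an estimate between two levels.* Outside a null set,
$$|u(x)-u(y)|\le C|x-y|\,(h(x)+h(y)).$$
So for each $\lambda>0$ there is a $C\lambda$-Lipschitz map $u_\lambda$ on $\mathbb R^n$ with $u_\lambda=u$ and $Du_\lambda=Du$ a.e. on $\{h\le\lambda\}$.

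For $0<\lambda<\mu$, let $U=\{\lambda<h\le\mu\}$ and $v=u_\mu-u_\lambda$. Then $Dv\in L^n$. The function $|\chi_UX-Dv|$ vanishes a.e. on $\{h\le\lambda\}$, is at most $\tau+C\lambda$ on $U$, and is at most $C\mu$ on $\{h>\mu\}$. Apply Lemma 2.1 to $(\chi_UX,\chi_U\tau)$. Since $b\le|X|+2\tau$, we obtain
$$\int_Ub^n\le C\Big(\int_U\tau^n+\lambda^nm(\lambda)+\mu^nm(\mu)\Big).\tag{2.2}$$

*Step 2: a weighted estimate.* For $t>0$ and $0<\gamma\le\frac12$, put
$$w(\lambda)=\min(\lambda/t,\,t/\lambda)^\gamma,\qquad\Phi(\lambda)=\lambda^nw(\lambda),\qquad N=\int\Phi(h)\le\int h^n<\infty .$$
We have $\frac32\le\lambda\Phi'(\lambda)/\Phi(\lambda)\le n+1$ for $\lambda\ne t$. Constants in this step do not depend on $t$ or $\gamma$.

Take $\lambda=t/s$ and $\mu=ts$ in (2.2), and integrate over $s>1$ against $\gamma s^{-\gamma-1}ds$. This gives
$$\int b^nw(h)\le C\int\tau^nw(h)+C\gamma\int_0^\infty\Phi(\lambda)m(\lambda)\frac{d\lambda}\lambda\le C\int\tau^nw(h)+C\gamma N.\tag{2.3}$$
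The weak-type estimate $m(\lambda)\le C\lambda^{-1}\int_{\{b>\lambda/2\}}b$ gives
$$N\le C\int b(x)\int_0^{2b(x)}\frac{\Phi(\lambda)}{\lambda^{2}}\,d\lambda\,dx\le C\int\Phi(b).\tag{2.4}$$
For $0\le s\le h$ and $0<\theta<1$, considering $s\le\theta h$ and $s>\theta h$ separately shows that
$$\Phi(s)\le\theta\Phi(h)+\theta^{-1}s^nw(h),\qquad s^nw(h)\le\theta\Phi(h)+\theta^{-1}\Phi(s).\tag{2.5}$$

Insert the first inequality of (2.5), with $s=b$ and $\theta$ small, into (2.4). This yields $N\le C\int b^nw(h)$. By (2.3),
$$N\le C_1\int\tau^nw(h)+C_1\gamma N$$
with $C_1=C_1(n,K)\ge1$. Now fix $\gamma=1/(4C_1)$, and use the second inequality of (2.5) with $s=\tau$ and $\theta=\gamma$. We conclude that
$$N\le C\int\Phi(\tau)\qquad\text{for every }t>0.\tag{2.6}$$

*Step 3: summation.* Put $\alpha_j=2^jm(2^j)^{1/n}$ and $\beta_k=2^k|\{\tau>2^k\}|^{1/n}$ for $j,k\in\mathbb Z$. With $t=2^j$, (2.6) gives
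$$\alpha_j^n\le C\sum_k2^{-\gamma|j-k|}\beta_k^n,\qquad\text{hence}\qquad\alpha_j\le C\sum_k2^{-\gamma|j-k|/n}\beta_k .$$
Summing over $j$ gives $\|h\|_{n,1}\le C\|\tau\|_{n,1}$. ∎

**Lemma 2.3.** *There is $\varepsilon_1=\varepsilon_1(n,K)>0$ with the following property. Let $B$ be a ball, and let $(V',V)$ be either $(B,2B)$ or $(\mathbb R^n\setminus\overline{2B},\,\mathbb R^n\setminus\overline B)$. Let $f\in W^{1,n}_{\rm loc}(V,\mathbb S^n)$ satisfy $I(f,V)\le\varepsilon_1$, and let $\eta\in C^\infty(\mathbb R^n,[0,1])$ be supported in $V'$. Then $(\eta Df,\eta\Sigma_f^{1/n})$ is admissible.*

*Proof.* Both entries are in $L^n$, since $\Sigma_f\le(1+K)|Df|^n$. Let $r$ be the radius of $B$, and let $c$ be the mean of $f$ on $2B\setminus B$. Choose $\zeta\in C^\infty(\mathbb R^n,[0,1])$ supported in $V$, with $\zeta=1$ on $V'$ and $|\nabla\zeta|\le2/r$.

The map $a=c+\zeta(f-c)$ satisfies $|a|\le1$ and equals $f$ on $V'$. Poincaré's inequality on $2B\setminus\overline B$ gives $\|Da\|_n^n\le CI(f,V)\le\varepsilon_0^n$ if $\varepsilon_1$ is small. Multiply $|Df|^n\le KJ_f+\Sigma_f$ by $\eta^n$ to finish. ∎

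In particular, suppose that $I(f,2B)\le\varepsilon_1$, $\eta\in C_c^\infty(B,[0,1])$ and $c\in\mathbb R^{n+1}$. Lemma 2.1 with $v=\eta(f-c)$ gives
$$\int\eta^n|Df|^n\le C\int|\nabla\eta|^n|f-c|^n+2\int\eta^n\Sigma_f.\tag{2.7}$$

**Proposition 2.4.** *Let $f\in W^{1,n}_{\rm loc}(\Omega,\mathbb S^n)$ with $\Sigma_f^{1/n}\in L^{n,1}(\Omega)$. Then $f$ has a continuous representative. If $\Omega=\Omega_\infty$ and $I(f,\{|x|>2\})<\infty$, this representative has a limit at infinity.*

*Proof.* Lemma 2.3 applies on a small ball around any point of $\Omega$. In the second case it also applies outside a large ball. Choose $\eta$ equal to $1$ near the point in question, or near infinity. Put
$$X=\eta Df,\qquad u=\eta f,\qquad\tau=\eta\Sigma_f^{1/n}+|\nabla\eta|.$$
Since $\nabla\eta$ is bounded and compactly supported, $\tau\in L^{n,1}$. Lemma 2.2 gives $Du\in L^{n,1}(\mathbb R^n)$.

For every measurable $S$ we have $\int_S|x-y|^{1-n}dy\le C|S|^{1/n}$. Hence, for every ball $B$ and a.e. $x\in B$,
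$$|u(x)-u_B|\le C\int_B\frac{|Du(y)|}{|x-y|^{n-1}}\,dy\le C\|\chi_BDu\|_{n,1}.$$
The right side tends to zero uniformly as $|B|\to0$, so $u$ has a continuous representative.

An open half-space is an increasing union of balls. So the oscillation of $u$ on each half-space $\{\pm x_i>R\}$ is at most $C\|\chi_{\{|x|>R\}}Du\|_{n,1}$, which tends to zero as $R\to\infty$. These half-spaces cover the complement of $[-R,R]^n$. Any two of them meet, or both meet a third, because $n\ge2$. Thus $u$, and with it $f$, has a limit at infinity. ∎

## 3. Balls and annuli with small defect

In Sections 3 and 4, $E$ satisfies (a), and constants depend only on $n,K,E$. We have $\#E\ge2$, because an inverse stereographic projection omits only one point. Let $\mathcal F(\Omega)$ be the class of continuous $W^{1,n}_{\rm loc}$ maps $\Omega\to\mathbb S^n\setminus E$.

**Lemma 3.1.** *Let $\Omega$ be a domain and $f_k\in\mathcal F(\Omega_k)$. Suppose that each compact $L\subset\Omega$ lies in $\Omega_k$ for large $k$, with $\limsup_k I(f_k,L)<\infty$ and $\int_L\Sigma_{f_k}\to0$. Then a subsequence converges in $L^n_{\rm loc}(\Omega)$ to a $K$-quasiregular map $g:\Omega\to\mathbb S^n$. Moreover:*

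1. *If $\overline{A(z;r,R)}\subset\Omega$, then for a.e. $s\in(r,R)$ there is a further subsequence along which $\int_{\partial B(z,s)}|Df_k|^n$ is bounded and $f_k\to g$ uniformly on $\partial B(z,s)$.*
2. *Either $g$ is constant or $g$ omits $E$.*

*Proof.* Pass to a subsequence such that $f_k\to g$ strongly in $L^n_{\rm loc}$ and weakly in $W^{1,n}_{\rm loc}$, and such that $|Df_k|^ndx$ converges weakly-* to a Radon measure $\nu$.

Fix a nonzero $\eta_0\in C_c^\infty(B(0,1),[0,1])$. For $B=B(z,r)\Subset\Omega$, put $\eta(x)=\eta_0((x-z)/r)$. If $f\in W^{1,n}(B,\mathbb S^n)$ and $u=\eta(f-f_B)$, column operations give
$$\det(u,Du)=\eta^{n+1}\det(f-f_B,Df).$$
By (2.1) and Poincaré's inequality,
$$\Big|\int\eta^{n+1}\big(J_f-\det(f_B,Df)\big)\Big|\le C\,I(f,B)^{1+1/n}.\tag{3.1}$$
The distributional continuity of minors under weak $W^{1,n}$ convergence gives
$$\int\eta^{n+1}\det((f_k)_B,Df_k)\to\int\eta^{n+1}\det(g_B,Dg).$$
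Apply (3.1) to $f_k$ and to $g$. Together with lower semicontinuity, this yields
$$\int\eta^{n+1}|Dg|^n\le K\liminf_k\int\eta^{n+1}J_{f_k}\le K\int\eta^{n+1}J_g+C\nu(\overline B)^{1+1/n}.$$
For a.e. $z$ we have $\nu(\overline B(z,r))=O(r^n)$. Divide by $r^n$ and let $r\to0$ at Lebesgue points. We get $|Dg|^n\le KJ_g$ a.e. By Proposition 2.4, we may take $g$ continuous, so $g$ is $K$-quasiregular.

(1) Pass to a subsequence for which $\sum_k\int_{A(z;r,R)}|f_k-g|^n<\infty$. Then $f_k\to g$ in $L^n(\partial B(z,s))$ for a.e. $s$. By Fubini's theorem and Fatou's lemma, for a.e. $s$ the restrictions belong to $W^{1,n}(\partial B(z,s))$ and $\liminf_k\int_{\partial B(z,s)}|Df_k|^n<\infty$. The sphere has dimension $n-1$, so its $W^{1,n}$ space embeds compactly into the continuous functions. This proves (1).

(2) Suppose that $g$ is nonconstant and $g(z)=p\in E$. Choose $p'\in E\setminus\{p\}$ and identify $\mathbb S^n\setminus\{p'\}$ with $\mathbb R^n$. By continuity and Reshetnyak's theorem, for all small $s$,
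$$p'\notin g(\overline B(z,s)),\qquad p\notin g(\partial B(z,s)),\qquad\deg(g,B(z,s),p)\ne0.$$
Choose such an $s$ and a subsequence as in (1). For large $k$, $f_k$ maps $\overline B(z,s)$ continuously into the same chart, because it omits $p'$. Uniform convergence on the boundary gives $\deg(f_k,B(z,s),p)\neq0$ for large $k$. This is impossible, since $f_k$ omits $p$. ∎

**Lemma 3.2.** *There are $\delta_1,\Lambda>0$ such that $I(f,B)\le\Lambda$ whenever $B$ is a ball, $f\in\mathcal F(2B)$, and $\int_{2B}\Sigma_f\le\delta_1$.*

*Proof.* Otherwise, after scaling, there are $f_k\in\mathcal F(B(0,2))$ with $\int\Sigma_{f_k}\to0$ and $I(f_k,B(0,1))\to\infty$. Put $d(x)=\frac32-|x|$ and
$$Q_k(t)=\max_{|x|\le3/2}I\big(f_k,B(x,t\,d(x))\big),\qquad0\le t\le1.$$
Each $Q_k$ is continuous and nondecreasing, with $Q_k(0)=0$. For fixed $t>0$, a finite covering of $B(0,1)$ shows that $Q_k(t)\to\infty$. So there are $t_k\to0$ with $Q_k(t_k)=\varepsilon_1$.

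Let $x_k$ attain this maximum; then $d(x_k)>0$. Define
$$g_k(z)=f_k\big(x_k+t_kd(x_k)z\big),\qquad|z|<1/t_k .$$
If $|z|\le1/(2t_k)$, then $d(x_k+t_kd(x_k)z)\ge d(x_k)/2$. Hence
$$I(g_k,B(0,1))=\varepsilon_1,\qquad I(g_k,B(z,\tfrac12))\le\varepsilon_1\quad\text{for }|z|\le1/(2t_k).$$
Also $\int\Sigma_{g_k}\to0$, by scale invariance.

By Lemma 3.1 and (a), a subsequence converges in $L^n_{\rm loc}(\mathbb R^n)$ to a constant $c$. Inequality (2.7) on $B(z,\frac14)$ then gives $I(g_k,B(z,\frac18))\to0$ for every $z$. This contradicts $I(g_k,B(0,1))=\varepsilon_1$. ∎

The constant in the next lemma does not depend on the ratio $R/r$.

**Lemma 3.3.** *There is $\delta_2>0$ with the following property. Let $0\le r<R<\infty$ and $f\in\mathcal F(A(r/2,4R))$. Suppose that $\int_{A(t/2,4t)}\Sigma_f\le\delta_2$ for all positive $t\in[r,R]$. Then*
$$I(f,A(r,R))\le C+\int_{A(r,R)}\Sigma_f .$$

*Proof.* By monotone convergence we may assume $r>0$. Fix distinct $p_1,p_2\in E$, and put $\rho=|p_1-p_2|/2$. Let $\omega_i$ be a smooth primitive of the volume form on $\mathbb S^n\setminus\{p_i\}$.

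Since $f$ is continuous and omits $p_i$, mollification in a stereographic chart gives $d(f^*\omega_i)=J_f\,dx$ in the sense of distributions. Testing with radial functions shows that $s\mapsto\int_{|x|=s}f^*\omega_i$ agrees a.e. with a continuous function $\Psi_i^f$, and that
$$\Psi_i^f(t)-\Psi_i^f(s)=\int_{A(s,t)}J_f\qquad(s<t).\tag{3.2}$$
Let $m_f(t)\in\mathbb R^{n+1}$ be the mean of $f$ on $A(t,2t)$. It is continuous in $t$.

*Claim.* There are $\delta_2,L>0$ such that, for $i=1,2$ and all $f\in\mathcal F(A(t/2,4t))$ with $\int\Sigma_f\le\delta_2$,
$$|m_f(t)-p_i|\ge\rho\quad\Longrightarrow\quad|\Psi_i^f(t)|\le L .$$

By scaling, take $t=1$. If the claim fails, then for some $i$ there are $f_k$ with
$$\int\Sigma_{f_k}\to0,\qquad|m_{f_k}(1)-p_i|\ge\rho,\qquad|\Psi_i^{f_k}(1)|\to\infty.$$
Lemma 3.2 bounds their energies on compact subsets of $A(\frac12,4)$. Let $g$ be a limit given by Lemma 3.1. Since $|m_g(1)-p_i|\ge\rho$, the map $g$ is not the constant $p_i$. By Lemma 3.1(2), $g$ therefore omits $p_i$.

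Choose $s\in(1,2)$ and a subsequence as in Lemma 3.1(1), such that also $\Psi_i^{f_k}(s)=\int_{|x|=s}f_k^*\omega_i$ for all $k$. On this sphere the maps $f_k$ stay a fixed distance from $p_i$ for large $k$, and $\int_{|x|=s}|Df_k|^{n-1}$ is bounded. So $\Psi_i^{f_k}(s)$ is bounded. By (3.2) and the energy bound on $\overline{A(1,2)}$, so is $\Psi_i^{f_k}(1)$. This contradiction proves the claim.

Return to the given $f$. The closed sets $T_i=\{t\in[r,R]:|m_f(t)-p_i|\ge\rho\}$, $i=1,2$, cover $[r,R]$. If $r$ and $R$ lie in the same $T_i$, then (3.2) and the claim give $\int_{A(r,R)}J_f\le2L$.

Otherwise both sets are nonempty, and connectedness provides $t\in T_1\cap T_2$. Applying the same bound to $A(r,t)$ and to $A(t,R)$ gives $\int_{A(r,R)}J_f\le4L$. In both cases the lemma follows from $|Df|^n\le KJ_f+\Sigma_f$. ∎

## 4. The energy inequality

We need a thick–thin decomposition with a linear number of pieces.

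**Lemma 4.1.** *Let $B=B(0,1)$, let $Z\subset2B$ have $N\ge1$ points, and put $Y=Z\cup(\mathbb R^n\setminus2B)$. Then $B\setminus Z$ is covered by*

- *at most $C(n)N$ balls $B'$ with $6B'\cap Y=\emptyset$, and*
- *at most $2N$ pairwise disjoint annuli $A(z;r,R)$, $0\le r<R$, with $A(z;r/8,8R)\cap Y=\emptyset$.*

*Proof.* Write $\rho(x)=\operatorname{dist}(x,Y)$.

*The annuli.* Call a nonempty set $S\subset Z$ a *cluster* if
$$r_S:=8\operatorname{diam}S<R_S:=\tfrac18\operatorname{dist}(S,Y\setminus S).$$
Two clusters are nested or disjoint, since otherwise each would have larger diameter than the other. So there are at most $2N-1$ clusters.

For each cluster choose $z_S\in S$ and put $A_S=A(z_S;r_S,R_S)$. By definition, $A(z_S;r_S/8,8R_S)$ misses $Y$. Let $x\in A_S$ and $s=|x-z_S|$. The points of $S$ have distance between $7s/8$ and $9s/8$ from $x$, and all other points of $Y$ have distance more than $7s$. Hence $S=Y\cap B(x,2\rho(x))$. Thus $x$ determines $S$, and the annuli are disjoint.

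*The balls.* Choose $z_1\in Z$ and put $d_1=\infty$. Successively choose $z_j\in Z$ to maximize
$$d_j=\operatorname{dist}(z_j,\{z_1,\dots,z_{j-1}\}),\qquad 2\le j\le N.$$
The sequence $d_j$ is nonincreasing. Define
$$T_1=\{x\in B:\rho(x)\ge\tfrac1{40}\},\qquad T_j=\{x\in B(z_j,800d_j):\rho(x)\ge d_j/80\}\quad(j\ge2).$$
Each $T_j$ is covered by $C(n)$ balls $B'$ with $6B'\cap Y=\emptyset$.

*The covering property.* Let $x\in B\setminus(Z\cup T_1)$ and $t=\rho(x)$. Then $B(x,40t)\subset2B$ and $t=\operatorname{dist}(x,Z)$. Let $k$ be the last index with $d_k\ge t/20$. Every point of $Z$ has distance less than $t/20$ from $Z_k=\{z_1,\dots,z_k\}$.

If $B(x,40t)$ contains two points $z_i,z_j$ with $i<j\le k$, then $t/20\le d_j<80t$. So $x\in T_j$.

Otherwise, all points of the nonempty set $S=Z\cap B(x,20t)$ lie within $t/20$ of one and the same point of $Z_k$. Therefore
$$\operatorname{diam}S<t/10,\qquad S\subset B(x,2t),\qquad\operatorname{dist}(S,Y\setminus S)\ge18t.$$
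So $S$ is a cluster, and $r_S<t\le|x-z_S|<2t<R_S$. That is, $x\in A_S$. ∎

**Proof of (a)⇒(b).** We may assume that $B=B(0,1)$ and $\int_{2B}\Sigma_f<\infty$. Extend $\Sigma_f$ by zero. Let $\delta=\delta(n,K,E)\in(0,\delta_1]$ be a small constant, fixed below. Call a ball *heavy* if the integral of $\Sigma_f$ over it exceeds $\delta$. The radii of heavy balls have a positive lower bound.

Select disjoint heavy balls one at a time. At each step, among the heavy balls disjoint from those already selected, take one whose radius is at most twice the infimum of their radii. The process stops after at most $\delta^{-1}\int\Sigma_f$ steps.

Every heavy ball $B'$ meets a selected ball. The first selected ball that it meets has at most twice the radius of $B'$, so its centre lies in $3B'$.

Let $Z$ consist of $P$, the origin, and those centres of selected balls that lie in $2B$. With $Y$ as in Lemma 4.1,
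$$\#Z\le1+\#P+\delta^{-1}\int_{2B}\Sigma_f,\qquad\text{and}\qquad\int_{B'}\Sigma_f\le\delta\ \text{ whenever }3B'\cap Y=\emptyset.\tag{4.1}$$

Consider the covering from Lemma 4.1. By (4.1) and Lemma 3.2, each of its balls has energy at most $\Lambda$.

Let $A(z;r,R)$ be one of its annuli, and let $t\in[r,R]$ be positive. Cover $A(z;t/2,4t)$ by $C'(n)$ balls of radius $t/8$ centred in it. Their triples lie in $A(z;t/8,8t)$ and so miss $Y$. Fix $\delta=\min(\delta_1,\delta_2/C'(n))$. Then (4.1) shows that Lemma 3.3 applies to $A(z;r,R)$.

Since the annuli are disjoint, summation gives
$$I(f,B)\le C\,\#Z+\int_{2B}\Sigma_f .$$
Together with (4.1), this is (1.2). ∎

## 5. Proofs of the main results

### End of the proof of Theorem A

**(b)⇒(c), and the punctured ball.** Since $L^{n,1}\subset L^n$, the function $\Sigma_f$ is integrable.

On $\Omega_0$, inequality (1.2) with $P=\{0\}$ gives $I(f,B(0,\frac12))<\infty$. As $f$ is bounded and $n\ge2$, it follows that $f\in W^{1,n}(B(0,\frac12),\mathbb S^n)$. By Proposition 2.4, $f$ extends continuously to $0$.

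On $\Omega_\infty$, precompose $f$ with an orientation-preserving Möbius inversion. This preserves the integrals of $|Df|^n$ and of $\Sigma_f$. So (1.2) gives $I(f,\{|x|>2\})<\infty$. Proposition 2.4, applied to $f$ itself, gives the limit.

**(c)⇒(a).** Suppose that (a) fails. We construct a counterexample to (c).

*Case $\#E\ge2$.* Let $g:\mathbb R^n\to\mathbb S^n\setminus E$ be nonconstant and $K$-quasiregular, so that $\Sigma_g=0$. Suppose that $g$ has a limit $p$ at infinity. Then $g(\mathbb R^n)$ is open and $g(\mathbb R^n)\cup\{p\}$ is compact. So $g(\mathbb R^n)\setminus\{p\}$ is a nonempty open and closed subset of the connected set $\mathbb S^n\setminus\{p\}$. This forces $E\subset\{p\}$, a contradiction. Hence $g$ violates (c).

*Case $\#E\le1$.* Identify $\mathbb S^n$ with $\mathbb R^n\cup\{\infty\}$ by an orientation-preserving stereographic projection, with $E\subset\{\infty\}$. If $f$ is the sphere-valued map corresponding to $F:\Omega\to\mathbb R^n$, then
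$$|Df|=\frac{2|DF|}{1+|F|^2},\qquad J_f=\frac{2^nJ_F}{(1+|F|^2)^n}.\tag{5.1}$$

The map $(z,x')\mapsto(e^z-1,x')$ of $\mathbb C\times\mathbb R^{n-2}$ has zeros $x_k=(2\pi ik,0)$, and its derivative there is the identity. Using small cutoffs, modify it to a smooth map $G$ with the same zeros, such that $G(x)=x-x_k$ on a small ball $U_k$ around each $x_k$.

Choose a locally finite smooth partition of unity $(\varphi_j)$ with compact supports, each $\varphi_j$ being constant on each $U_k$. For numbers $0<c_j\le1$, put $\psi=\sum_jc_j\varphi_j$ and $F=G/\psi$. On $U_k$ the map $F$ is conformal and orientation-preserving, so $\Sigma_f=0$ there. Outside $\bigcup_kU_k$,
$$\Sigma_f^{1/n}\le C\frac{|DF|}{|F|^2}\le C\sum_jc_j\Big(\frac{\varphi_j|DG|}{|G|^2}+\frac{|\nabla\varphi_j|}{|G|}\Big).$$
On this set each bracket is bounded and has bounded support. So $\Sigma_f^{1/n}\in L^{n,1}$ if $c_j\to0$ fast enough. But $F(x_k)=0$, while $|F|\ge|G|\to\infty$ along the positive first coordinate axis. So (c) fails. ∎

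### Proof of Corollary B, and optimality of $q_R$

Let $E$ consist of $\infty$ and the $q_R$ omitted points. It satisfies (a), by the definition of $q_R$. By (5.1) and (1.3), $\Sigma_f\le2^n\Sigma$. Theorem A gives the limit. ∎

If $q_R\ge2$, there is a nonconstant $K$-quasiregular map $\mathbb R^n\to\mathbb R^n$ omitting $q_R-1$ points. These are $(K,0)$-quasiregular values. By the first case above, the map has no limit at infinity. So the least admissible positive integer $q$ in the Kangasniemi–Zhu theorem is exactly $q_R(n,K)$. When $q_R=1$, there is no smaller positive integer to consider.

### Proof of Theorem C

It suffices to find a locally Lipschitz function $u$ with $|u|\le1$, without a limit, such that
$$|\{|\nabla u|>t\}|\le|\{\sigma>t\}|\qquad(t>0).$$
Indeed, put $F=(u,0,\dots,0)$ and $\Sigma=|\nabla u|^n$. Then $J_F=0$ and $|F-y|\ge1$ for $|y|\ge2$, so (1.1) holds.

If $|\{\sigma>t_0\}|=\infty$ for some $t_0>0$, take $u(x)=\sin(t_0x_1)$.

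Otherwise, let $\phi(|x|)$ be the symmetric decreasing rearrangement of $\sigma$. It is finite for $x\ne0$. The assumption $\sigma\notin L^{n,1}$ means that $\int_0^\infty\phi=\infty$. If $\int_1^\infty\phi=\infty$, take
$$u(x)=\sin\int_1^{|x|}\phi .$$

In the remaining case $\int_0^1\phi=\infty$. Choose $r_1>r_2>\dots$ with $r_k\le2^{-k-2}$ and $\int_{r_{k+1}}^{r_k}\phi\ge1$. Let $z_k=2^ke_1$, and put
$$u(x)=\min\Big(1,\int_{|x-z_k|}^{r_k}\phi\Big)\ \text{ on }B(z_k,r_k),\qquad u=0\ \text{ elsewhere}.$$
Then $|\nabla u|\le\phi(|x-z_k|)$ a.e. on $A(z_k;r_{k+1},r_k)$, and $\nabla u=0$ a.e. outside these annuli. When translated to the origin, the annuli are disjoint. This gives the bound on the distribution function. Since $u(z_k)=1$ and $u(-z_k)=0$, there is no limit.

If $|\{\sigma>0\}|<\infty$, we are in the last case. The same construction with $z_k=2^{-k}e_1$ then works on $\Omega_0$. ∎

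### Proof of Theorem D

The last assertion follows from Proposition 2.4. For the inequality, we may assume that $\bar n(r)<\infty$ for all $r$.

We first reduce to a map of $\mathbb R^n$. Choose a closed annulus in $A(2,3)$, centred at the origin, on which $f$ omits $E$. Fix $p\in E$ and identify $\mathbb S^n\setminus\{p\}$ with $\mathbb R^n$. Approximate $f$ uniformly on this annulus by a smooth $G:\mathbb R^n\to\mathbb R^n$. By Sard's theorem, after adding a small constant to $G$, all points of $E\setminus\{p\}$ are regular values of $G$.

Use $G$ inside the annulus and $f$ outside it, and interpolate on the annulus with a cutoff. If the approximation is close enough, the interpolated map omits $E$ on the annulus. We obtain a continuous map in $W^{1,n}_{\rm loc}(\mathbb R^n,\mathbb S^n)$, again called $f$, for which $f^{-1}(E)$ is locally finite. Both sides of the desired inequality change by $O(1)$.

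Put
$$T(r)=1+\#\big(f^{-1}(E)\cap B(0,r)\big)+\int_{B(0,r)}\Sigma_f .$$
Let $0<\kappa\le1$. A Whitney decomposition of $B(0,e^\kappa r)$ covers $B(0,r)$ by at most $C\kappa^{1-n}$ balls $B_i$ whose doubles lie in $B(0,e^\kappa r)$ and have bounded overlap. Apply (1.2) to each $B_i$ with $P=f^{-1}(E)\cap2B_i$, and sum:
$$I(f,B(0,r))\le C\big(\kappa^{1-n}+T(e^\kappa r)\big).$$

We finish with Borel's growth argument. Take $\kappa=T(r)^{-1/(n-1)}$. Then $I(f,B(0,r))\le CT(r)$ unless $T(e^\kappa r)>2T(r)$. Since $T$ is nondecreasing, the exceptional radii with $2^j\le T(r)<2^{j+1}$ lie in an interval of logarithmic length at most $2^{-j/(n-1)}$. These lengths are summable over $j\ge0$. ∎
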